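# Singular continuous phase of one-dimensional quasicrystals with long-range power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the Aubry-Azbel-Harper chain with hopping $1/r^a$, $0<a\le1$, has no localized states and presents an edge between ergodic and multifractal states. We prove the spectral form of this prediction for the infinite chain and every Diophantine incommensurability, including the golden mean. For almost every displacement of the potential there are no eigenvalues. Absolutely continuous spectrum exists at every quasi-disorder strength $\Delta$, and it ends at an edge $E_c=-\Delta[1+o(1)]$ for large $\Delta$. Above the edge the spectrum has zero Lebesgue measure, is purely singular continuous, and contains all but a fraction $O(\Delta^{-1/3})$ of the states. The proof combines Aubry duality with the reflection positivity of power-law hops.

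---

Quasi-periodic lattices may host states that are neither localized nor ergodic. In the Aubry-Azbel-Harper (AAH) model, at Diophantine incommensurability and typical displacement, these critical states require tuning to the self-dual point [1]. In an infinite system they correspond to singular continuous spectrum, while ergodic and localized states correspond to absolutely continuous and point spectrum.

Finite critical regions bounded by an edge have been found in specially designed chains, with meromorphic unbounded potentials [2] or mosaic hopping [3]. Wang and Zhou rigorously established an edge between absolutely continuous and singular continuous spectrum in a two-leg model of this kind [4]. These results rely on analytic transfer matrices with a computable Lyapunov exponent.

Power-law hopping $1/r^a$, available for trapped ions, has no known solution of this type. Deng, Ray, Sinha, Shlyapnikov and Santos [5] diagonalized chains of up to 75025 sites. For $a\le1$ they found no localization, and an edge between ergodic and multifractal states. Further numerics [6] and perturbation theory [7] address the same model. The rigorous work that we know proves localization for sufficiently fast power laws [8,9]. To our knowledge, the existence of the critical phase for $a\le1$ has remained unproved.

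In this Letter we prove that this phase exists for all $0<a\le1$. We also show that its spectrum has zero measure, locate its edge at strong quasi-disorder, and show that it then contains almost all the states.

***Generalized AAH model.–*** We consider on $\ell^2(\mathbb Z)$

$$H_\phi=-\sum_{i\ne j}\frac{|i\rangle\langle j|}{|i-j|^a}+\sum_jW_j|j\rangle\langle j|,\qquad W_j=-\Delta\cos(\omega j+\phi),\tag{1}$$

with $0<a\le1$, $\Delta>0$ and $\omega=2\pi\beta$. This is the model of Ref. [5], with $J=1$ and a redefined displacement $\phi$. Let $|x|_{\mathbb T}$ denote the distance from $x$ to $2\pi\mathbb Z$. We assume that $\beta$ is Diophantine: $|n\omega|_{\mathbb T}\ge cn^{-\tau}$ for some $\tau\ge1$ and all $n\ge1$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $a$ and $\beta$.

The hops are a positive superposition of exponentials,

$$r^{-a}=\int_0^\infty e^{-\kappa r}d\mu(\kappa),\qquad d\mu=\frac{\kappa^{a-1}}{\Gamma(a)}\,d\kappa .\tag{2}$$

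The hopping term is defined as multiplication by its dispersion,

$$V(k)=\int\left(1-\frac{\sinh\kappa}{\cosh\kappa-\cos k}\right)d\mu .\tag{3}$$

One has $V\le V(\pi)\in(0,2)$ and $|V'(k)|\le C|k|_{\mathbb T}^{a-2}$. As $k\to0$, $V\sim-c|k|^{a-1}$ for $a<1$, and $V\sim2\ln|k|$ for $a=1$. The operator $H_\phi$ is norm-resolvent continuous in $\phi$, and a translation shifts $\phi$ by $\omega$. Hence its spectrum $\Sigma$ does not depend on $\phi$.

In the basis $e^{in\phi}e^{i(k+n\omega)j}$, Eq. (1) becomes the dual chain

$$(\hat H_ku)_n=-\tfrac\Delta2(u_{n+1}+u_{n-1})+V(k+n\omega)u_n .\tag{4}$$

By Aubry duality [1,10], $\Sigma$ is the spectrum of $\hat H_k$ for almost every $k$. The two models also share the integrated density of states

$$\mathcal N(E)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\langle0|1_{(-\infty,E]}(H_\phi)|0\rangle .$$

***Ergodic-to-critical edge.–*** Our main result is the following.

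**Theorem.** *Let $0<a\le1$ and $\Delta>0$, and let $\beta$ be Diophantine.*

*(i) For almost every $\phi$, $H_\phi$ has no eigenvalues. This holds for every irrational $\beta$.*

*(ii) For every $\phi$, each subset of $\Sigma$ of positive Lebesgue measure carries absolutely continuous spectrum. For $E_0\ge\Delta+C$, the gaps of $\Sigma$ below $-E_0$ have total length at most $3\Delta^2/E_0$. For each $\delta>0$, the gaps below $-(1+\delta)\Delta$ have total length $o(\Delta)$ as $\Delta\to\infty$.*

*(iii) The part of $\Sigma$ above*

$$E_*=-\Delta+C[\ln(2+\Delta)]^a\tag{5}$$

*has zero Lebesgue measure. Moreover, $\mathcal N(E_*)\le C\Delta^{-1/3}$.*

By (ii), the top $E_c$ of the absolutely continuous spectrum exists and is independent of $\phi$. Parts (ii) and (iii) give

$$-\Delta-o(\Delta)\le E_c\le-\Delta+C[\ln(2+\Delta)]^a .\tag{6}$$

Above $E_c$ the set $\Sigma$ has zero measure and no isolated points. There the spectrum is purely singular continuous for almost every $\phi$, and it carries a fraction at least $1-C\Delta^{-1/3}$ of the states.

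Part (i) adapts a known duality principle [10,11]. The main new statement is (iii). The estimates below are proved in the Supplementary Material (SM).

***Commensurate approximants.–*** Let $p/q$ run through the continued-fraction convergents of $\beta$. Let $H^q_\phi$ be the operator (1) with $\omega$ replaced by $\omega_q=2\pi p/q$. On sequences with $\psi_{j+q}=e^{iK}\psi_j$, $0<K<2\pi$, it has $q$ eigenvalues $E_l(K)$. Its spectrum $\sigma^q_\phi$ is thus a union of $q$ bands.

**Proposition 1.** *For each $\phi$, almost every $E\in\Sigma$ lies in $\sigma^q_\phi$ for all but finitely many $q$.*

**Proposition 2.** *For all large odd $q$, the set $\sigma^q_0\cap\sigma^q_\pi\cap[E_*,\infty)$ is finite.*

Consecutive denominators are coprime, so infinitely many $q$ are odd. The two propositions therefore imply that $\Sigma\cap[E_*,\infty)$ has zero measure.

Proposition 2 is the central step. Avron, van Mouche and Simon analyzed the approximants of the AAH model through the parity of their band edges [12]; see also Ref. [13]. Here the discriminant has no simple form, and we use inequalities instead. Equation (2) makes the hopping reflection positive [14], which places even levels below odd ones. A potential minimum at the reflection center contributes one more even level. Duality, however, limits the excess of even levels. As a result, the bands at $\phi=0$ and $\phi=\pi$ cannot overlap.

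To bound $\mathcal N(E_*)$ for $\Delta\ge1$, apply Weyl's eigenvalue inequality to the two terms of Eq. (4) in a large box:

$$\mathcal N(E_*)\le \mathcal N_{\rm free}(E_*+\Delta^{1/3})+\tfrac1{2\pi}\big|\{k:V(k)\le-\Delta^{1/3}\}\big| .$$

Here $\mathcal N_{\rm free}$ refers to the band $-\Delta\cos k$, and $|A|$ is the Lebesgue measure of $A$. The first term is $O(\Delta^{-1/3})$ by the square-root law at the band bottom. So is the second, because $V$ is integrable. For $\Delta<1$ the bound is trivial. This proves (iii).

***Ergodic states.–*** As in Last's work on Jacobi matrices [15], bands of the approximants produce absolutely continuous spectrum.

**Proposition 3.** *For each $\phi$ there is a locally finite measure $\rho$ that vanishes on every set $A$ with $1_A(H_\phi)=0$, and such that for compact $A$*

$$\rho(A)\ge\tfrac1{2\pi}\limsup_{q\to\infty}|A\cap\sigma_\phi^q| .\tag{7}$$

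**Proposition 4.** *The quantity $\limsup_{q\ \rm odd}|(-\infty,-E_0)\setminus\sigma^q_0|$ is at most $3\Delta^2/E_0$ for $E_0\ge\Delta+C$. For $E_0=(1+\delta)\Delta$ it is $o(\Delta)$.*

Propositions 1 and 3 give $\rho(A)\ge|A|/2\pi$ for $A\subset\Sigma$, which is the first claim of (ii). If a compact set $A$ misses $\Sigma$, then $\rho(A)=0$ and hence $|A\cap\sigma^q_0|\to0$. Proposition 4 then bounds $|A|$, and (ii) follows.

***Excitation dynamics.–*** Consider an excitation that starts at one site. By (i) and Wiener's theorem, for almost every $\phi$ its time-averaged probability of remaining in any fixed finite region tends to zero, however large $\Delta$ is. By (iii), its weight on singular continuous states, averaged over $\phi$, is at least $1-C\Delta^{-1/3}$. The escape at strong quasi-disorder is hence carried almost entirely by critical states.

***Outlook.–*** The critical phase reported in Ref. [5] survives in the thermodynamic limit and dominates at large $\Delta$. Our theorem determines spectral types. It does not give the fractal dimensions of the states or the block fractions $\beta^s$ observed in Ref. [5]. Nor does it exclude a singular continuous component below $E_c$, or eigenvalues at a null set of displacements. These questions remain open.

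---

# Supplementary material

We prove part (i) of the Theorem and Propositions 1–4.

## I. Lyapunov exponent and return times

Let $L(E)$ be the Lyapunov exponent of the dual chain (4). We use three standard results.

- A discrete Schrödinger operator whose potential is unbounded in both directions has no absolutely continuous spectrum [16].
- For an ergodic potential with $\ln(1+|V|)$ integrable, absence of absolutely continuous spectrum implies $L(E)>0$ for almost every $E$ (Kotani theory [17]).
- If $L(E)>0$, then for almost every $k$ the equation $\hat H_ku=Eu$ has two solutions with $\ln(|u^\pm_n|+|u^\pm_{n+1}|)=\mp Ln+o(|n|)$ as $|n|\to\infty$ (Oseledets' theorem).

The first two give

$$|\{E:L(E)=0\}|=0.\tag{S1}$$

We also need the following *return property*. For $0<w\le1$, any $Cw^{-\tau}$ consecutive points of an orbit of the rotation by $\omega$ meet every closed arc of length $w$. The same holds for $\omega_q$ if $w\ge6\pi/q$.

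Indeed, take the first convergent $p'/q'$ with $q'\ge6\pi/w$. The Diophantine condition gives $q'\le Cw^{-\tau}$. Both $\beta$ and $p/q$ lie within $q'^{-2}$ of $p'/q'$. Hence $q'$ consecutive points follow a regular $q'$-gon to within $2\pi/q'$.

## II. Absence of localized states

Let $H_\phi\psi=E\psi$ with $\|\psi\|=1$, and put $\hat\psi(k)=\sum_j\psi_je^{-ikj}$. For almost every $k$, the sequence

$$u_n(k)=e^{-in\phi}\hat\psi(k+n\omega)$$

solves $\hat H_ku=Eu$. It is nonzero by ergodicity, and it satisfies $\sum|u_n|^2/(1+n^2)<\infty$. Oseledets' theorem therefore forces $L(E)=0$.

Since $u_n(k+\omega)=e^{i\phi}u_{n+1}(k)$, the conserved current $I={\rm Im}(\bar u_nu_{n+1})$ is invariant under the rotation. It is thus constant almost everywhere. Averaging it over $k$ gives

$$\langle\psi,\partial_\phi W\psi\rangle=-\Delta I .$$

If $I=0$, then $u(k)$ is $e^{i\chi(k)}$ times a real sequence, and $e^{2i\chi(k+\omega)}=e^{2i\phi}e^{2i\chi(k)}$. This requires $2\phi\in\omega\mathbb Z+2\pi\mathbb Z$. We discard these countably many displacements, so that $I\ne0$.

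Any two eigenpairs satisfy

$$(E-E')\langle\psi',\psi\rangle=\langle\psi',(W_\phi-W_{\phi'})\psi\rangle .$$

Since $I\neq0$, each pair $(\phi,\psi)$ has a neighborhood in $\mathbb R\times\ell^2$ in which any two eigenpairs obey $|\phi-\phi'|\le{\rm const}\,|E-E'|$. By separability, countably many such neighborhoods cover all eigenpairs. The remaining displacements that admit an eigenvalue thus form a countable union of Lipschitz images of subsets of the null set (S1). This proves (i).

## III. Approximation of the spectrum

We prove Proposition 1. The use of a positive Lyapunov exponent to improve the continuity of the spectrum follows Ref. [18]. In this section constants may also depend on $\Delta$, $E$ and the point $k_0$ chosen below.

Fix $E\in\Sigma$ with $L=L(E)>0$. We show that for large $q$

$${\rm dist}(E,\sigma^q_\phi)\le q^{-3/2}.\tag{S2}$$

This suffices. The $q^{-3/2}$-neighborhood of $q$ bands exceeds them by at most $2q^{-1/2}$ in measure, which is summable over the convergents. The Borel-Cantelli lemma and Eq. (S1) then give the proposition.

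*Decay near a typical momentum.* Choose $k_0$ for which Oseledets' theorem holds and $|k_0+n\omega|_{\mathbb T}\ge c(1+|n|)^{-2}$. Almost every $k_0$ has both properties. Set $\ell=\lceil10L^{-1}\ln q\rceil$, and define $\varepsilon$ by $\varepsilon\tau(2\tau+1)=1/4$. The Green's function built from $u^\pm$ satisfies

$$|G(n,n')|\le q^{o(1)}e^{-L|n-n'|},\qquad |n|,|n'|\le\ell+1 .$$

Let $|k-k_0|_{\mathbb T}\le q^{-\varepsilon}$. The potentials of $\hat H_k$ and $\hat H_{k_0}$ then differ by at most $q^{-\varepsilon+o(1)}$ on $|n|\le\ell$. For any sequence $u$, put

$$r=(\hat H_k-E)u,\qquad M=\max_{|n|\le\ell}e^{-L|n|/2}|u_n| .$$

Applying $G$ to $(\hat H_{k_0}-E)1_{[-\ell,\ell]}u$ gives

$$M\le q^{-\varepsilon+o(1)}M+q^{o(1)}\big(\|r\|_{\rm loc}+e^{-L\ell/2}\|u\|_{\rm loc}\big),$$

where the local norms are taken over $|n|\le\ell+1$. Therefore

$$|u_0|+|u_1|\le q^{o(1)}\big(\|r\|_{\rm loc}+q^{-5}\|u\|_{\rm loc}\big).\tag{S3}$$

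*A short trial state.* Since $E\in\Sigma$, there are a momentum $k$ and a finitely supported unit vector $u$ with $\|(\hat H_k-E)u\|\le q^{-5}$. Cut the bond $(n,n+1)$ whenever $|k+n\omega-k_0|_{\mathbb T}\le q^{-\varepsilon}$. By the return property, this splits $u$ into pieces $u^{(i)}$ of length at most $R=Cq^{\varepsilon\tau}$. Applying Eq. (S3) at each cut gives

$$\sum_i\|(\hat H_k-E)u^{(i)}\|^2\le q^{-10+o(1)}.$$

Some nonzero piece thus has relative error at most $q^{-4}$.

Let $n_*$ minimize $|k+n\omega|_{\mathbb T}$ on the interval of that piece. At its other sites $|k+n\omega|_{\mathbb T}\ge cR^{-\tau}$. Replace $k+n\omega$ by $k+n_*\omega+(n-n_*)\omega_q$. The potential at $n_*$ is unchanged. Elsewhere it changes by at most $CR^{2\tau+1}q^{-2}=Cq^{-7/4}$.

Since $R+2<q$, the piece fits inside one Bloch fiber of $H^q_\phi$, written in the dual basis, for every $\phi$. If that fiber has $K=0$, shift $k$ by an arbitrarily small amount. This proves Eq. (S2).

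## IV. Band counting

We prove Proposition 2. Since $H^q_\phi<\Delta+2$, we may assume $\Delta\ge1$ and $E_*\le E\le3\Delta$, after increasing the constant in Eq. (5). Let $q=2m+1$, $h=q/2$ and $\phi\in\{0,\pi\}$, so that $W$ is even.

*Bracketing.* On the cell $|j|\le m$, the quadratic form of $H_\phi^q-E$ at quasimomentum $K$ is

$$Q(\psi)=\sum_j(W_j-E)|\psi_j|^2+\int\Big[\sum_j|\psi_j|^2-P_\kappa(\psi)\Big]d\mu,$$

where $P_\kappa=\sum_{|i|\le m}\sum_{j\in\mathbb Z}e^{-\kappa|i-j|}\bar\psi_i\psi_j$. Since $e^{-\kappa|y|}$ is the fundamental solution of $(\kappa^2-\partial_y^2)/2\kappa$,

$$P_\kappa=\sup_\chi\Big\{2{\rm Re}\sum_{|j|\le m}\bar\psi_j\chi(j)-\frac1{2\kappa}\int_{-h}^h\big(|\chi'|^2+\kappa^2|\chi|^2\big)dy\Big\}.\tag{S4}$$

The supremum runs over $H^1$ functions with $\chi(h)=e^{iK}\chi(-h)$.

Dropping this boundary condition (Neumann, $\mathsf N$) lowers $Q$. Imposing $\chi(\pm h)=0$ (Dirichlet, $\mathsf D$) raises it. Both resulting forms split into even ($e$) and odd ($o$) parts. By the method of images, $Q_{e\mathsf N}$ and $Q_{o\mathsf D}$ are the forms of $H_\phi^q-E$ on even and odd periodic sequences. Likewise, $Q_{e\mathsf D}$ and $Q_{o\mathsf N}$ are its forms on even and odd antiperiodic sequences. All are finite except $Q_{e\mathsf N}$, which equals $-\infty$ unless $\sum\psi_j=0$.

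Define the index of a form as the least codimension of a subspace on which it is nonnegative. For a finite form this is the number of negative eigenvalues. Let $n(K)$ be the number of eigenvalues $E_l(K)$ below $E$. With the corresponding notation for the four indices,

$$n_{e\mathsf D}+n_{o\mathsf D}\le n(K)\le n_{e\mathsf N}+n_{o\mathsf N}.\tag{S5}$$

*Duality.* Let $J_\pm$ be the $m\times m$ Jacobi matrix with diagonal $V(n\omega_q)$, $1\le n\le m$, and off-diagonal $\Delta/2$, with $\pm\Delta/2$ added to its last diagonal entry. Let $n_\pm$ count its eigenvalues below $E$.

Use the bases $\sin(n\omega_qj)$ and $\cos(n\omega_qj)$, $1\le n\le m$. At $\phi=0$, the odd periodic sector is $J_+$ and the even periodic zero-sum sector is $J_-$. This holds up to off-diagonal signs, which do not affect eigenvalues. At $\phi=\pi$ the two matrices are exchanged. Hence

$$\begin{aligned}\phi=0:&\quad n_{o\mathsf D}=n_+,\quad n_{e\mathsf N}=n_-+1,\\ \phi=\pi:&\quad n_{o\mathsf D}=n_-,\quad n_{e\mathsf N}=n_++1.\end{aligned}\tag{S6}$$

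Since $J_+-J_-$ is nonnegative and has rank one, $n_--n_+\in\{0,1\}$.

*Reflection positivity.* Fix $B\in\{\mathsf N,\mathsf D\}$. The forms are real, so it suffices to take real vectors. Write an even vector as $\psi_0=x$, $\psi_{\pm j}=f_j$, and denote also by $f$ the odd (anti)periodic extension associated with $Q_{oB}$.

Let $w_\kappa$ solve $w''=\kappa^2w$ on $[0,h]$, with $w(0)=1$ and condition $B$ at $h$. Explicitly,

$$w_\kappa(y)=\frac{e^{-\kappa y}\pm e^{-\kappa(q-y)}}{1\pm e^{-\kappa q}},$$

with the upper sign for $\mathsf N$. Then

$$F(\kappa):=\sum_{j\ge1}f_je^{-\kappa j}=\sum_{j=1}^mw_\kappa(j)f_j .$$

In Eq. (S4), decompose an even $\chi$ into a multiple of $w_\kappa(|y|)$ and a function vanishing at $0$. The two parts are orthogonal for the energy integral, and the second reproduces the odd problem. We obtain

$$Q_{eB}(x,f)=Q_{oB}(f)+(W_0-E)x^2+\int\big[x^2-b_\kappa(x+2F(\kappa))^2\big]d\mu,\tag{S7}$$

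with $b_\kappa=\coth\kappa h$ for $\mathsf N$ and $b_\kappa=\tanh\kappa h$ for $\mathsf D$. Setting $x=0$ gives

$$n_{eB}\ge n_{oB}\qquad(\phi=0,\pi).\tag{S8}$$

*The additional even level.* We now show that

$$n_{eB}\ge n_{oB}+1\qquad(\phi=0,\ E\ge E_*).\tag{S9}$$

Put

$$d\nu=\tanh\kappa\,d\mu,\qquad \Lambda=E+\Delta-\int(1-\tanh\kappa)\,d\mu .$$

We may assume $\Lambda\ge1$. Using $W_0=-\Delta$ and $b_\kappa\ge\tanh\kappa$ in Eq. (S7), and completing the square, we find

$$Q_{eB}\le-\Lambda\Big(x+\frac2\Lambda\int Fd\nu\Big)^2+Q_{oB}(f)-4\mathcal B(f),$$

$$\mathcal B(f)=\int F^2d\nu-\frac1\Lambda\Big(\int Fd\nu\Big)^2 .$$

Thus $n_{eB}$ exceeds the index of $Q_{oB}-4\mathcal B$ by at least one. If $\nu$ had total mass below $\Lambda$, the Cauchy-Schwarz inequality would give $\mathcal B\ge0$ and finish the argument. For a pure power law the mass is infinite, and we need the following estimate, proved in Sec. V.

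**Lemma.** *Let $\Delta\ge1$, $|E|\le3\Delta$, and let $q$ be large in terms of $a$ and $\beta$. Let $f$ be real and odd, with $f_{j+q}=\pm f_j$. Put*

$$\mathcal D=\int|F|d\nu+\sup_j\big|((H^q_0-E)f)_j\big| .$$

*Then $|F(\kappa)|\le(2\Delta)^Ce^{-\kappa}\mathcal D$ for $\kappa\ge2$.*

Consider the forms $Q_{oB}-4t\mathcal B$, $0\le t\le1$. A null vector $f\ne0$ of one of them satisfies

$$((H^q_0-E)f)_j=2t\int\Big(F(\kappa)-\frac1\Lambda\int Fd\nu\Big)w_\kappa(j)\,d\nu(\kappa),\qquad1\le j\le m.$$

Since $0\le w_\kappa(j)\le2e^{-\kappa}$, it follows that $\mathcal D\le C\int|F|d\nu$.

By the Lemma, for $\kappa_0=C\ln(2\Delta)$ the range $\kappa>\kappa_0$ contributes at most half of $\int|F|d\nu$. The Cauchy-Schwarz inequality on $(0,\kappa_0)$ then yields

$$\Big(\int|F|d\nu\Big)^2\le\frac{4\kappa_0^a}{\Gamma(a+1)}\int F^2d\nu .$$

Choose the constant in Eq. (5) so that $\Lambda>4\kappa_0^a/\Gamma(a+1)$. Then $\mathcal B(f)>0$ for every such null vector.

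Every analytic eigenvalue branch of the family therefore has strictly negative $t$-derivative wherever it vanishes. A branch that is negative at $t=0$ remains negative. The index at $t=1$ is thus at least $n_{oB}$, which proves Eq. (S9).

*Conclusion.* Equations (S5), (S6), (S8) and (S9) give, for every $K$,

$$\begin{aligned}\phi=0:&\quad 2n_++1\le n(K)\le2n_-+1,\\ \phi=\pi:&\quad 2n_-\le n(K)\le2n_++2 .\end{aligned}$$

If $n_-=n_+$, then $n(K)$ is constant at $\phi=0$. If $n_-=n_++1$, it is constant at $\phi=\pi$. When $n(K)$ is constant, $E$ is not interior to any band. Hence every $E\ge E_*$ in $\sigma^q_0\cap\sigma^q_\pi$ is one of finitely many band endpoints. This proves Proposition 2.

## V. Proof of the Lemma

The argument is a propagation of smallness in the spirit of Levinson's log-log theorem [19]. We normalize $\mathcal D=1$.

The function $F(\zeta)=\sum_{j\ge1}f_je^{-\zeta j}$ is analytic in $z=e^{-\zeta}$ for $|z|<1$. Hence

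$$g(x)=\ln^+\max_{{\rm Re}\,\zeta=x}|F(\zeta)|$$

is nonincreasing. By the Schwarz lemma it suffices to prove $g(2)\le C\ln(2\Delta)$. Since $(1\mp z^q)F$ is a polynomial in $z$ of degree less than $q$, we have the a priori bound

$$g(1)\le g(2)+q+C.\tag{S10}$$

*Functional equation.* The sequence $X_j=\sum_ie^{-\kappa|i-j|}f_i$ obeys

$$2\cosh\kappa\,X_j-X_{j+1}-X_{j-1}=2\sinh\kappa\,f_j,$$

with $X_0=0$ and $X_1=2\sinh\kappa\,F(\kappa)$. Its transform is therefore

$$\sum_{j\ge1}X_je^{-\zeta j}=\frac{\sinh\kappa\,[F(\zeta)-F(\kappa)]}{\cosh\kappa-\cosh\zeta}.$$

Let $S(\zeta)$ be the transform of $(H_0^q-E)f$. For ${\rm Im}\,\zeta\notin2\pi\mathbb Z$, integration over $\mu$ gives

$$\tfrac\Delta2\big[F(\zeta+i\omega_q)+F(\zeta-i\omega_q)\big]=[U(\zeta)-E]F(\zeta)+R(\zeta),\tag{S11}$$

$$U(\zeta)=\int\Big(1-\frac{\sinh\kappa}{\cosh\kappa-\cosh\zeta}\Big)d\mu,\qquad R(\zeta)=\int\frac{\cosh\kappa\,F(\kappa)}{\cosh\kappa-\cosh\zeta}\,d\nu-S(\zeta).$$

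Factor $\cosh\kappa-\cosh\zeta=2\sinh\frac{\kappa+\zeta}2\sinh\frac{\kappa-\zeta}2$. For $1\le{\rm Re}\,\zeta\le3$ its modulus is at least $c|{\rm Im}\,\zeta|_{\mathbb T}\cosh\kappa$. In this strip, therefore, $|R(\zeta)|\le C/|{\rm Im}\,\zeta|_{\mathbb T}$.

*Continuation of $U$.* The density of $\mu$ is analytic. Deforming the $\kappa$ contour shows that $U$ continues across the positive real axis from either side. The residue at $\kappa=\zeta$ gives the jump

$$U(x-i0)-U(x+i0)=2\pi ix^{a-1}/\Gamma(a).$$

Since $U$ is $2\pi i$-periodic, its restriction to $0<{\rm Im}\,\zeta<2\pi$ extends to a function $\tilde U$, analytic in ${\rm Re}\,\zeta>0$, with

$$\tilde U(\zeta+2\pi i)=\tilde U(\zeta)+2\pi i\,\zeta^{a-1}/\Gamma(a).$$

This has two consequences.

First, $U$ is bounded for $1\le{\rm Re}\,\zeta\le3$. The one-step transfer matrices of Eq. (S11) thus have norm at most $C$ there.

Second, ${\rm Re}\,\zeta^{a-1}\ge|\zeta|^{a-1}\sin(\pi a/2)$ in the right half-plane, and $\sum_l l^{a-1}$ diverges. Hence there is a point $\zeta_*=2+2\pi iN$, with $N\ge1$ depending only on $a$, such that

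$${\rm Im}\,\tilde U(\zeta_*+iy)\ge1,\qquad0\le y\le2\pi.\tag{S12}$$

*A recursive bound.* We claim that there is an absolute constant $0<\vartheta<1$ such that

$$g(x)\le\vartheta g(x-\ell)+C\ell^{-3-\tau}\ln(2\Delta)\tag{S13}$$

whenever $\ell\ge48\pi/q$ and $1+\ell\le x\le2$. Write $g_0=g(x-\ell)$. The proof has three steps.

*Step 1: a bound near the real axis.* On the disc $|\zeta-x|\le\ell$, the primitive $\int_x^\zeta F$ is bounded by $e^{g_0}$. On the real diameter it is bounded by $C$, because $\int|F|d\nu\le1$. The two-constants theorem, applied to each half-disc, bounds it by $Ce^{\vartheta g_0}$ for $|\zeta-x|\le3\ell/4$. Cauchy's estimate gives

$$|F(\zeta)|\le C\ell^{-1}e^{\vartheta g_0},\qquad|\zeta-x|\le\ell/2.\tag{S14}$$

*Step 2: a bound at the next point of the orbit.* Let $n\ge1$ be the least integer with $|n\omega_q|_{\mathbb T}\le\ell/4$. The pigeonhole principle gives $n\le C/\ell$. For $1\le k<n$, let $y_k\in(\ell/4,2\pi-\ell/4)$ be the residue of $k\omega_q$.

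Let $d(\zeta)$ be the determinant of the tridiagonal matrix with diagonal $\frac2\Delta[\tilde U(\zeta+iy_k)-E]$ and off-diagonal $-1$. If $n=1$, set $d=1$. For $|\zeta-x|\le\ell/8$, iterating Eq. (S11) gives

$$\big|F(\zeta+in\omega_q)-d(\zeta)F(\zeta+i\omega_q)\big|\le C^n\big(|F(\zeta)|+\ell^{-1}\big).$$

Equation (S14) applies both to $\zeta$ and to $\zeta+in\omega_q$, modulo $2\pi i$. Therefore

$$\ln|d(\zeta)F(\zeta+i\omega_q)|\le\vartheta g_0+C/\ell,\qquad|\zeta-x|\le\ell/8.\tag{S15}$$

It remains to divide by $d$. On the fixed rectangle $\frac12<{\rm Re}\,\zeta<4$, $|{\rm Im}\,\zeta|<2\pi N+2$, the function $d$ is analytic, and $v=Cn-\ln|d|$ is nonnegative and superharmonic.

By Eq. (S12), at $\zeta_*$ every eigenvalue of the tridiagonal matrix has imaginary part at least $2/\Delta$. Hence $|d(\zeta_*)|\ge\Delta^{-n}$, and $v(\zeta_*)\le Cn\ln(2\Delta)$.

The weak Harnack inequality bounds the area integral of a nonnegative superharmonic function over a compact set by a constant times its value at a fixed point. Thus the integral of $v$ over $[1,3]\times[-1,1]$ is at most $Cn\ln(2\Delta)$.

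Now average the subharmonic function $\ln|F(\zeta+i\omega_q)|$ over discs of radius $\ell/16$, using Eq. (S15) and $-\ln|d|\le v$. We obtain

$$\ln|F(\zeta+i\omega_q)|\le\vartheta g_0+C\ell^{-3}\ln(2\Delta),\qquad|\zeta-x|\le\ell/16.\tag{S16}$$

*Step 3: propagation around the circle.* By the return property, any point with ${\rm Re}\,\zeta=x$ equals $x+iy+ik\omega_q$ modulo $2\pi i$, with $|y|\le\ell/16$ and $0\le k\le C\ell^{-\tau}$. Take $k$ minimal. Then $|y+k'\omega_q|_{\mathbb T}>\ell/16$ for $1\le k'\le k$, so $|R|\le C/\ell$ along the way.

Iterating Eq. (S11) from the two initial values bounded in Eqs. (S14) and (S16) costs a factor at most $C^k/\ell$. This proves Eq. (S13).

*Iteration.* Define $\lambda\in(0,1)$ by $\lambda^{3+\tau}=\vartheta^{1/2}$. Apply Eq. (S13) with $x_s=1+\lambda^s$ and $\ell_s=(1-\lambda)\lambda^s$, for $s=0,1,\dots$. Stop at the first $s$ with $\ell_s<48\pi/q$. At that point $\vartheta^s\le Cq^{-2}$.

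The error terms form a geometric series of ratio $\vartheta^{1/2}$. Using Eq. (S10),

$$g(2)\le Cq^{-2}[g(2)+q+C]+C\ln(2\Delta).$$

For large $q$ this gives $g(2)\le C\ln(2\Delta)$, and the Lemma is proved.

## VI. Absolutely continuous spectrum

*Proof of Proposition 3.* Let $v^+_\kappa(j)=e^{-\kappa(j-1/2)}1_{j\ge1}$ and $v^-_\kappa(j)=v^+_\kappa(1-j)$. Define

$$\rho(A)=\sum_\pm\int\|1_A(H_\phi)v^\pm_\kappa\|^2d\mu ,$$

and define $\rho_q$ in the same way from $H^q_\phi$.

Let $H_{\rm h}$ be the hopping term. For $H=H_\phi$ or $H=H_\phi^q$, the resolvent identity gives $\|(H-i)^{-1}v\|\le(1+\Delta)\|(H_{\rm h}-i)^{-1}v\|$. Moreover, $|\hat v_\kappa^\pm(k)|^2=1/[2(\cosh\kappa-\cos k)]$, so

$$\int\|(H_{\rm h}-i)^{-1}v^\pm_\kappa\|^2d\mu\le C\int_0^\pi\frac{k^{a-2}}{1+V(k)^2}\,dk<\infty .$$

Near $k=0$ the last integrand behaves as $k^{-a}$ for $a<1$, and as $1/(k\ln^2k)$ for $a=1$.

The potentials converge pointwise and boundedly, so $H^q_\phi\to H_\phi$ in the strong resolvent sense. By dominated convergence, $\rho_q\to\rho$ vaguely. Thus $\rho(A)\ge\limsup\rho_q(A)$ for compact $A$.

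Let $\psi$ be a Bloch wave of the band $E_l(K)$, normalized on one cell. A hop across $n$ cell boundaries carries the factor $e^{inK}$, and it has exactly $|n|$ translates that cross the bond $(0,1)$. The Hellmann-Feynman formula and Eq. (2) therefore give, for almost every $K$,

$$|E_l'(K)|=2\Big|\int{\rm Im}\big[\overline{\langle v^-_\kappa,\psi\rangle}\langle v^+_\kappa,\psi\rangle\big]d\mu\Big|\le\sum_\pm\int|\langle v_\kappa^\pm,\psi\rangle|^2d\mu .$$

Inserting this into the Bloch decomposition of $\rho_q$ yields

$$\rho_q(A)\ge\sum_l\int_0^{2\pi}\frac{dK}{2\pi}\,1_A(E_l)\,|E_l'|\ge\frac{|A\cap\sigma^q_\phi|}{2\pi}.$$

This proves Eq. (7).

*Proof of Proposition 4.* Take $\phi=0$, $q=2m+1$ and $E<-\Delta$. We ignore finitely many energies throughout.

As $K\to0$, one diagonal entry of the dual fiber tends to $-\infty$, and the rest of the fiber decouples into $J_+\oplus J_-$. Thus $n(K)\to1+n_++n_-$. At $K=\pi$ we have $n(\pi)=n_{e\mathsf D}+n_{o\mathsf N}$. If $n_+=n_-$ and $n_{e\mathsf D}=n_{o\mathsf N}$, these two counts have opposite parity, and so $E\in\sigma^q_0$.

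In the dual basis, the even antiperiodic sector is a Jacobi matrix on the sites $0\le n\le m$. Its diagonal is $V(\pi+n\omega_q)$, with $-\Delta/2$ added at $n=m$. The odd sector is obtained by deleting site $0$ and then changing the added term to $+\Delta/2$. Together with the passage from $J_-$ to $J_+$, there are three operations, each at an end site of a chain.

Such an operation preserves the number of eigenvalues below $E$ if the Schur complement of the end site is positive. That complement is at least

$$V(\pi)+|E|-\tfrac{\Delta^2}2\mathcal G_i(E)\ \ \text{at site }0,\qquad |E|-\tfrac\Delta2-C_0-\tfrac{\Delta^2}4\mathcal G_i(E)\ \ \text{at site }m .$$

Here $\mathcal G_i(E)=\int d\eta_i(E')/(E'-E)$, for $i=1,2,3$, and $\eta_i$ is the spectral probability measure of the remaining chain at the neighboring site. The constant $C_0$ bounds $|V|$ at site $m$. It is independent of large $q$, because $m\omega_q=\pi p-\pi p/q$ stays away from $\pi\mathbb Z$.

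Since $|E|>\Delta$, we conclude that $E\in\sigma_0^q$ unless

$$\tfrac{\Delta^2}2\mathcal G_i(E)\ge|E|-2C_0\quad\text{for some }i.\tag{S17}$$

Boole's identity states that the Stieltjes transform of a finitely supported positive measure of mass $M$ exceeds $t>0$ on a set of length $M/t$. Hence the energies below $-E_0$ that satisfy Eq. (S17) have measure at most $3\Delta^2/[2(E_0-2C_0)]$. For $E_0\ge\Delta+4C_0$ this is at most $3\Delta^2/E_0$.

Finally let $q\to\infty$ and then $\Delta\to\infty$. Because $\beta$ is irrational, $V$ stays bounded on any fixed number of sites next to each of the three ends. After rescaling energies by $\Delta$, the moments of $\eta_i$ therefore converge to those of the semicircle law $\eta_{\rm sc}$ on $[-1,1]$. The rescaled measures thus converge weakly to $\eta_{\rm sc}$.

Let $E\le-(1+\delta)\Delta$. The part of $\eta_i$ above $-(1+\delta/2)\Delta$ contributes to $\frac\Delta2\mathcal G_i(E)$ at most

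$$\frac12\int\frac{d\eta_{\rm sc}(e)}{e+1+\delta}+o(1)<1 .$$

For large $\Delta$, Eq. (S17) requires $\frac\Delta2\mathcal G_i\ge1+\delta/2$. The remaining part of $\eta_i$, whose mass is $o(1)$, must then contribute at least $\delta/2$. By Boole's identity this happens on a set of measure $o(\Delta)$. This proves Proposition 4 and completes the proof of the Theorem.
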